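\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thr}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Optimal strong invariance principle]{The optimal strong invariance principle for random interval homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Additive functionals of Markov chains generated by random increasing homeomorphisms of the interval are approximated by a Brownian motion with the Koml\'os--Major--Tusn\'ady error $O(\log n)$. No smoothness of the maps is needed. The rate is optimal, and our recurrence assumption is shown to be necessary.
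\end{abstract}

\maketitle

\section{Introduction}

Iterated function systems of increasing homeomorphisms of $[0,1]$ which repel from both endpoints on average have a unique invariant measure on $(0,1)$ (see \cite{AM,GH,Mal,CS}). K.~Czudek and T.~Szarek \cite{CS} called such systems admissible and proved the central limit theorem for Lipschitz observables and every starting point in $(0,1)$. The law of the iterated logarithm followed in \cite{CSW}. For systems of $C^2$ diffeomorphisms more is known. K.~Czudek \cite{Cz} proved exponential mixing, and recently P.~G.~Barrientos and D.~Malicet \cite[Section~8]{BM}, using \cite{CDM}, approximated sums of H\"older observables by a Brownian motion with the almost sure error $O((\log n)^2)$.

The first aim of this paper is to obtain the best possible error. For every admissible system, every starting point in $(0,1)$ and every $\varphi$ which is H\"older continuous or of bounded variation, we construct a Brownian motion $B$ such that, for all $n\ge2$ and $t\ge0$,
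$$
\P\Big(\max_{k\le n}\Big|\sum_{j=1}^k\varphi(X_j)-k\langle\mu_*,\varphi\rangle-\sigma B_k\Big|\ge C(\log n+t)\Big)\le e^{-t}
$$
(Theorem \ref{main}). This is the inequality proved for independent summands by J.~Koml\'os, P.~Major and G.~Tusn\'ady \cite{KMT}. The order $\log n$ cannot be lowered for any $\varphi$ with $\sigma>0$.

The second aim is to find the exact range of this result. We allow an arbitrary distribution of homeomorphisms which can move every interior point in both directions. We only assume that the time spent near an endpoint has an exponential tail, and we prove that this assumption is necessary (Theorem \ref{sharp}).

The approximation is deduced from a general statement on random maps (Theorem \ref{general}). It also gives the rate $O(\log n)$ for the doubling map and for nonuniformly expanding maps with exponential return times, as conjectured by C.~Cuny, J.~Dedecker, A.~Korepanov and F.~Merlev\`ede \cite{CDKM}.

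Section 2 fixes the notation. In Section 3 we prove exponential synchronisation in mean. Section 4 contains a Gaussian approximation for independent blocks and estimates of Laplace transforms. The main theorems are stated and proved in Section 5.

\section{Notation}

Let $(f_n)$ be independent, identically distributed, jointly measurable random maps of a standard Borel space $\cX$. For $a\le b$ and a bounded measurable $\varphi:\cX\to\R$ put
$$
f_{a,b}=f_b\circ\dots\circ f_{a+1},\qquad X_n^x=f_{0,n}(x),\qquad S_{a,b}(x)=\sum_{a<k\le b}\varphi(f_{a,k}(x)).
$$
We write $Ug(x)=\E g(f_1(x))$, $P$ for the dual operator on measures, $\langle\mu,g\rangle=\int g\dd\mu$, and $\|\varphi\|$ for the supremum norm.

By an \emph{interval system} we mean a sequence $(f_n)$ of random increasing homeomorphisms of $[0,1]$, considered on $\cX=(0,1)$, such that
\begin{equation}\label{A}
\P(f_1(x)<x)>0\quad\text{and}\quad\P(f_1(x)>x)>0\qquad\text{for all }x\in(0,1).
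\end{equation}
It is \emph{admissible} in the sense of \cite{CS} if $f_1$ takes finitely many values, each of class $C^1$ near $0$ and $1$ with positive derivatives there, and $\E\log f_1'(0)>0$, $\E\log f_1'(1)>0$.

\begin{df}
An interval system is exponentially recurrent if there are $a\in(0,\frac12)$ and $q<1$ such that for every fixed $x\in(0,1)$
$$
\P(X_1^x,\dots,X_n^x<a)+\P(X_1^x,\dots,X_n^x>1-a)=O(q^n).
$$
\end{df}

\begin{df}
A bounded measurable $\varphi:\cX\to\R$ is contracted by $(f_n)$ if there are $o\in\cX$, a measurable $W:\cX\to[1,\infty)$, $q<1$ and $C$ such that
$$
UW\le qW+C,\qquad \E|\varphi(X_n^x)-\varphi(X_n^o)|\le Cq^nW(x)\quad\text{for }x\in\cX,\ n\ge0.
$$
\end{df}

A function $\varphi$ on $[0,1]$ has \emph{finite $p$-variation}, $1\le p<\infty$, if the sums $\sum|\varphi(t_{i+1})-\varphi(t_i)|^p$ over all partitions are bounded. Every H\"older function and every function of bounded variation has this property for some $p$.

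Constants $c,C>0$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. A centred variable $D$ is \emph{$\delta$-subgaussian} if $\E e^{tD}\le e^{\delta^2t^2/2}$ for all $t\in\R$. The density of $\mathcal N(0,s^2)$ is denoted by $\gamma_s$.

In Sections 4 and 5, $m$ is a large integer and $N\le e^{\kappa m}$. The constants $c,C$ do not depend on $m$, $N$ or $\kappa$. The number $\kappa\in(0,1)$ is fixed last, so small that each of the finitely many bounds $e^{-cm}$ below satisfies $Ne^{-cm}\le e^{-cm/2}$. For $x\in\R^N$ let $\|x\|_*=\max_k|x_1+\dots+x_k|$. For random vectors we write
$$
\xi\approx\zeta\quad\text{if their laws have a coupling with }\E e^{c\|\xi-\zeta\|_*}\le e^{Cm}.
$$
By gluing of couplings and the Cauchy--Schwarz inequality, this relation is transitive. Couplings may be constructed conditionally and then averaged \cite[Theorem~4.8]{Vil}.

Suppose that $G,G'$ are vectors with independent Gaussian coordinates, and that the partial sums of their means, and of their variances, differ by at most $d$. Embedding both in one Brownian motion, we get a coupling with
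\begin{equation}\label{gauss}
\E e^{\|G-G'\|_*}\le 2Ne^{2d}.
\end{equation}

\section{Invariant measures}

In this section we show that an exponentially recurrent system contracts all functions of finite $p$-variation. Related estimates are known for $C^2$ maps \cite{Cz,BM} and on the circle \cite{Mal,Choi}. Our argument combines the splitting idea of L.~Dubins and D.~Freedman \cite{DF} with the weighted norm of M.~Hairer and J.~Mattingly \cite{HM}. The first lemma is essentially contained in \cite[Lemma~1]{CS}.

\begin{lem}\label{adm}
Every admissible system is exponentially recurrent.
\end{lem}

\begin{proof}
Put $\lambda_n=(1-\varepsilon)f_n'(0)$, with $\varepsilon>0$ so small that $\E\log\lambda_1>0$. Choose $\alpha>0$ with $q=\E\lambda_1^{-\alpha}<1$, and $a$ with $f_n(x)\ge\lambda_nx$ on $[0,a]$. If $x\le a$, then $X_1^x,\dots,X_n^x<a$ implies $x\lambda_1\cdots\lambda_n<a$, which has probability at most $(a/x)^\alpha q^n$. Larger $x$ are covered by monotonicity. The endpoint $1$ is symmetric.
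\end{proof}

\begin{lem}\label{access}
For an interval system and $x,y\in(0,1)$, both $\P(X_n^x<y)$ and $\P(X_n^x>y)$ are positive for all large $n$.
\end{lem}

\begin{proof}
Let $y_*$ be the infimum of those $y$ for which $\P(X_n^x<y)>0$ for some $n$. If $y_*>0$, then \eqref{A} and continuity give $\eta>0$ with $\P(f_1(y_*+\eta)<y_*-\eta)>0$, contradicting the definition of $y_*$. So $y_*=0$. By \eqref{A}, $\P(X_n^x<y)>0$ implies $\P(X_{n+1}^x<y)>0$. The second claim is symmetric.
\end{proof}

Assume now that the system is exponentially recurrent, and fix $r\in(1,1/q)$. Put $W_0(x)=\E r^{\tau}$, where $\tau=\min\{n\ge0:X_n^x\ge a\}$. This function is finite and nonincreasing. It tends to infinity at $0$, because all the maps fix $0$. Moreover $UW_0=W_0/r$ on $(0,a)$, and $UW_0\le UW_0(a)<\infty$ on $[a,1)$. Define $W_1$ symmetrically. For $I=[x,y]\subset(0,1)$ set $W(I)=W_0(x)+W_1(y)$, and let $W(x)=W([x,x])$. Then for some constant $K$
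\begin{equation}\label{drift}
\E W(f_{0,n}(I))\le r^{-n}W(I)+K\qquad\text{for all }n\ge1.
\end{equation}

\begin{lem}\label{sync}
There is $\theta<1$ such that $\P(t\in f_{0,n}(I))\le C\theta^nW(I)$ for all $n$, all $t\in[0,1]$ and all compact intervals $I\subset(0,1)$.
\end{lem}

\begin{proof}
Fix $t$ and put $u_n(I)=\P(t\in f_{0,n}(I))$, so that $u_{n+l}(I)=\E u_n(f_{0,l}(I))$. Fix $\theta_0\in(1/r,1)$ and $A>0$ with $A/r+K\le\theta_0A$. All intervals with $W(I)\le A$ lie in one compact interval $J\subset(0,1)$. By Lemma \ref{access} there are $l$ and $b,p>0$ such that $f_{0,l}$ maps $J$ into each of $J_-=[b,\frac13]$ and $J_+=[\frac23,1-b]$ with probability at least $p$. Enlarging the probability space, we select subevents of probability exactly $p$. Since $f_{0,n}$ is injective, $u_n(J_-)+u_n(J_+)\le u_n(J')$, where $J'=[b,1-b]$.

Let $M_n=\sup_Iu_n(I)/(1+\beta W(I))\le1$, with $\beta>0$. If $W(I)\le A$, then separating the two events gives
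$$
u_{n+l}(I)\le M_n\big(p(1+\beta W(J'))+1-2p+\beta(A+K)\big)\le(1-p/2)M_n,
$$
provided $\beta$ is small. If $W(I)>A$, then by \eqref{drift}
$$
u_{n+l}(I)\le M_n(1+\beta\theta_0W(I))\le\frac{1+\beta\theta_0A}{1+\beta A}\,M_n(1+\beta W(I)).
$$
Hence $M_{n+l}\le\theta_1M_n$, where $\theta_1<1$ does not depend on $n$ or $t$.
\end{proof}

\begin{thr}\label{inv}
An exponentially recurrent system has a unique invariant probability measure $\mu_*$ on $(0,1)$, and $\langle\mu_*,W\rangle<\infty$. Every $\varphi$ of finite $p$-variation is contracted, and $|U^n\varphi(x)-\langle\mu_*,\varphi\rangle|\le C\theta^{n/p}W(x)$.
\end{thr}

\begin{proof}
The sublevel sets of $W$ are relatively compact in $(0,1)$. So \eqref{drift} and the Krylov--Bogolyubov argument yield an invariant measure. Any invariant probability $\mu$ satisfies $\langle\mu,W\wedge R\rangle\le\langle\mu,(r^{-n}W+K)\wedge R\rangle$ for all $n$ and $R$, whence $\langle\mu,W\rangle\le K$.

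The supremum of the sums $\sum|\varphi(t_{i+1})-\varphi(t_i)|^p$ over partitions of $[0,t]$ is nondecreasing in $t$. Its Stieltjes measure $\omega$ satisfies $|\varphi(x)-\varphi(y)|^p\le\omega([x,y])$. By Fubini's theorem and Lemma \ref{sync}, for $x\le y$
$$
\E|\varphi(X_n^x)-\varphi(X_n^y)|\le\big(\E\,\omega(f_{0,n}([x,y]))\big)^{1/p}\le C\theta^{n/p}(W(x)+W(y)).
$$
Thus $\varphi$ is contracted, with $o=\frac12$. Integrating in one variable against an invariant measure gives the last estimate, and with it uniqueness.
\end{proof}

\section{Auxiliary results}

\subsection{Independent blocks}
Let $\cA(K,m)$ be the class of real random variables $\xi$ such that
$$
|\xi|\le Km,\qquad\Var\xi\ge m/K,\qquad\E e^{z\xi}\ne0\quad\text{for complex }|z|<1/K.
$$
In this subsection all constants depend on $K$ only.

\begin{prop}\label{indep}
Let $\xi_1,\dots,\xi_N\in\cA(K,m)$ be independent. Then $(\xi_i)\approx(G_i)$, where the $G_i$ are independent Gaussian variables with the same means and variances as the $\xi_i$.
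\end{prop}

Thus the error is of order $m$, the size of a single summand. F.~G\"otze and A.~Yu.~Zaitsev \cite{GZ} obtained bounds of this kind under a smoothness assumption, which is not available here. Stein kernels were introduced into strong approximation by S.~Chatterjee \cite{Ch}, and their use along the Ornstein--Uhlenbeck flow goes back to \cite{LNP}. We shall need two known theorems.

\begin{thr}[Sakhanenko \cite{Sa}, bounded case]\label{sakh}
Let $\xi_1,\dots,\xi_N$ be independent and centred, with $|\xi_i|\le L$. They can be coupled with independent centred Gaussian variables $G_i$ of the same variances so that $\E\exp(c\|\xi-G\|_*/L)\le1+N$, where $c>0$ is absolute.
\end{thr}

\begin{thr}[{\cite[Theorem 8.2.1]{AGS}}]\label{super}
Let $(\mu_t)_{t\in[0,1]}$ be a weakly continuous family of probability measures on $\R^N$. Let $u$ be a Borel vector field with $\int_0^1\langle\mu_t,|u_t|^p\rangle\dd t<\infty$ for some $p>1$, such that $\partial_t\mu_t+\operatorname{div}(u_t\mu_t)=0$ in the sense of distributions. Then there is a random absolutely continuous path $\Gamma$ such that $\Gamma_t'=u_t(\Gamma_t)$ for almost every $t$, and $\Gamma_t$ has law $\mu_t$ for every $t$.
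\end{thr}

The following lemma replaces the usual dyadic construction.

\begin{lem}\label{matrix}
Let $N=2^J$, let $D_1,\dots,D_N$ be independent and $\delta$-subgaussian, and let $Z$ be a standard Gaussian vector in $\R^N$ independent of them. There is a matrix $M$, depending linearly on $(D_i)$, such that
$$
M+M^{T}=2\diag(D_i)\qquad\text{and}\qquad\E\exp(c\|MZ\|_*/\delta)\le(2N)^C,
$$
with absolute constants $c,C$.
\end{lem}

\begin{proof}
Write $\mathsf D=\diag(D_i)$. Let $E_j$ be the orthogonal projection which averages over dyadic intervals of length $2^j$, so that $E_0$ is the identity. Put
$$
M=E_J\mathsf DE_J+\sum_{j=1}^J(E_{j-1}-E_j)\mathsf D(E_{j-1}+E_j).
$$
The symmetric part of the $j$-th term of the sum is $E_{j-1}\mathsf DE_{j-1}-E_j\mathsf DE_j$. Hence that of $M$ is $\mathsf D$.

For an interval $I$ let $e_I=|I|^{-1/2}\mathbf 1_I$, $D_I=\langle e_I,D\rangle$ and $Z_I=\langle e_I,Z\rangle$. Fix $k$, and let $I$ be the dyadic interval of length $2^j$ containing $k$, with halves $I^\pm$. The vector $(E_{j-1}-E_j)x$ has sum zero on each dyadic interval of length $2^j$. Its $k$-th partial sum is therefore at most $\frac12(|\sum_{I^-}x_i|+|\sum_{I^+}x_i|)$ in modulus. For $x=\mathsf D(E_{j-1}+E_j)Z$ we have $\sum_{I^\pm}x_i=\frac12D_{I^\pm}(3Z_{I^\pm}+Z_{I^\mp})$. Consequently
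$$
\Big|\sum_{i\le k}(MZ)_i\Big|\le C\delta\sum_{I\in\mathcal D_k}\big(\delta^{-2}D_I^2+Z_I^2\big),
$$
where $\mathcal D_k$ consists of the dyadic intervals containing $k$ and their siblings, $2J+1$ intervals in all.

For intervals of lengths $2^j$ and $2^{j'}$ we have $\langle e_I,e_{I'}\rangle\le2^{-|j-j'|/2}$. So the Gram matrix of $(e_I)_{I\in\mathcal D_k}$ has norm at most $12$. With auxiliary independent standard Gaussian variables $g_I$ and a small $c$,
$$
\E e^{c\delta^{-2}\sum D_I^2}=\E e^{\sqrt{2c}\,\delta^{-1}\langle\sum g_Ie_I,D\rangle}\le\E e^{12c\sum g_I^2}\le2^{2J+1}.
$$
The same bound holds for $\E e^{c\sum Z_I^2}$. Apply the Cauchy--Schwarz inequality and sum over $k$.
\end{proof}

\begin{lem}\label{stein}
To every centred $\xi\in\cA(K,m)$ one can assign the law of a centred variable $\hat\xi$ with the following properties.
\begin{enumerate}
\item $\Var\hat\xi=\Var\xi+O(e^{-cm})$.
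\item $(\xi_i)_{i\le N}\approx(\hat\xi_i)_{i\le N}$ for vectors with independent coordinates.
\item Let $s>0$ and let $Y$ have the law of $\hat\xi+sZ$, with $Z$ standard Gaussian and independent of $\hat\xi$. Then $Y$ can be realised together with a $C(\frac m{1+s^2}+\sqrt m)$-subgaussian variable $D$ such that
$$
\E Yg(Y)=\E(\Var Y+D)g'(Y)\qquad\text{for }g\in C^1_b(\R).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $v=\Var\xi$ and $\Lambda(z)=\log\E e^{z\xi}$. Since $\operatorname{Re}\Lambda\le Km|z|$, the Borel--Carath\'eodory and Cauchy inequalities give $|\Lambda''|,|\Lambda'''|\le Cm$ for $|z|\le1/(4K)$. Thus $v\asymp m$, and there is a constant $\rho\in(0,1)$ such that these bounds and $\operatorname{Re}\Lambda''\ge v/2$ hold for $|z|\le2\rho$. Together with $|\xi|\le Km$, this gives $\Lambda(h)\le Cmh^2$ for all real $h$.

It is enough to prove (3) for $s^2\le v$, since adding a further independent Gaussian variable preserves the identity with the same $D$. For $0\le s^2\le v$ put $w=v+s^2$ and
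$$
I_s(y)=\max_{|h|\le\rho}\big(hy-\Lambda(h)-\tfrac12s^2h^2\big),\qquad\psi_s(y)=(2\pi w)^{-1/2}e^{-I_s(y)}.
$$
For $|y|\le c_0m$, with $c_0$ small, the maximum is attained at $h=I_s'(y)$, and
\begin{equation}\label{legendre}
y=\Lambda'(h)+s^2h=wh\,(1+O(|y|/m)),\qquad I_s''(y)\asymp1/m.
\end{equation}

{\bf Local estimates.} For real $|h|\le\rho$ let $\P_h=e^{h\xi-\Lambda(h)}\P$ and $a=\Lambda'(h)$. For $|t|\le\rho$ the function $\chi(t)=\E_he^{it(\xi-a)}$ satisfies
$$
|\chi(t)|\le e^{-vt^2/4},\qquad|\chi(t)-e^{-vt^2/2}|\le Cm(|h|t^2+|t|^3)e^{-vt^2/4}.
$$
Esseen's concentration inequality gives
\begin{equation}\label{conc}
\sup_x\P_h(|\xi-x|\le1)\le C\int_{-\rho}^\rho|\chi(t)|\dd t\le Cm^{-1/2}.
\end{equation}
Take a Schwartz function $k$ whose Fourier transform is supported in $[-\rho,\rho]$ and equals $1$ near $0$. For $s\ge1$, the Fourier transform of $\gamma_s-\gamma_s*k$ and its second derivative have $L^1$ norms $O(s^{-2})$. Hence $|\gamma_s-\gamma_s*k|(x)\le Cs^{-2}(1+x^2)^{-1}$. Using \eqref{conc} for this difference and Fourier inversion for $\gamma_s*k$, we get
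\begin{equation}\label{llt}
\E_h\gamma_s(\xi-a)=(2\pi w)^{-1/2}\big(1+O(s^{-2}+m^{-1/2}+|h|)\big)\qquad\text{for }1\le s\le\sqrt v.
\end{equation}
Apply this with a large constant $s$ and small $|h|$. By \eqref{conc}, there is a constant $L\ge1$ with $\P_h(|\xi-a|\le L)\asymp m^{-1/2}$. After decreasing $c_0$, this means that
\begin{equation}\label{interval}
\P(|\xi-a|\le L)\asymp\psi_0(a)\qquad\text{for }|a|\le c_0m.
\end{equation}

{\bf Smoothing.} Divide $\R$ into cells of length $10L$. Conditionally on the cell containing $\xi$, let $\xi'$ be Gaussian with the conditional mean and variance of $\xi$. Then $\xi'$ is centred, $\Var\xi'=v$, and $\E e^{h\xi'}\le e^{\Lambda(h)+Ch^2}$ for real $h$. Theorem \ref{sakh}, applied conditionally on the cells, gives $(\xi_i)\approx(\xi_i')$. The function $I_0$ is $1$-Lipschitz. So \eqref{interval} shows that every cell in $[-c_0m,c_0m]$ has probability comparable to the values of $\psi_0$ on it, and conditional variance $\asymp1$.

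Let $p_s$ be the density of $\xi'+sZ$, where $0<s\le\sqrt v$. We claim that for $|y|\le c_1m$, with $c_1<c_0/2$ small,
\begin{equation}\label{dens}
p_s(y)\asymp\psi_s(y)\quad\text{and}\quad p_s(y)=\psi_s(y)\big(1+O(\varepsilon(y))\big),
\end{equation}
where $\varepsilon(y)=(1+s^2)^{-1}+m^{-1/2}+|y|/m$.

First let $s\ge1$. With $h=I_s'(y)$, $a=\Lambda'(h)$ and $u(x)=e^{hx}\gamma_s(x-a)$ we have $p_s(y)=e^{-I_s(y)-\Lambda(h)}\E u(\xi')$. Moreover
$$
|u''(x)|\le C(h^2+s^{-2})\,e^{hx}s^{-1}e^{-|x-a|/s},
$$
and the logarithm of the right side is $2$-Lipschitz in $x$. Expand $u$ to first order at the conditional mean in each cell. The linear terms cancel, and \eqref{conc} gives
$$
|\E u(\xi')-\E u(\xi)|\le C(h^2+s^{-2})e^{\Lambda(h)}m^{-1/2}.
$$
By \eqref{llt}, the second relation in \eqref{dens} holds for $s\ge1$. It implies the first one when $s$ exceeds a large constant $s_0$.

For $s\le s_0$ it is enough to prove the first relation. Here $\psi_s\asymp\psi_0$, and $p_s$ is a mixture of Gaussian densities indexed by the cells. The cell containing $y$ gives the lower bound. By \eqref{conc} with $h=I_0'(y)$, a cell at distance $d$ from $y$ has probability at most $Ce^d\psi_0(y)$. Its Gaussian density at $y$ is at most $Ce^{-cd^2}$. Summation gives the upper bound, and \eqref{dens} is proved.

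{\bf The Stein kernel.} Put $Q_s(y)=\int_y^\infty xp_s(x)\dd x=-\int_{-\infty}^yxp_s(x)\dd x$. Let $0\le y\le c_1m/2$. By \eqref{legendre} and \eqref{dens},
$$
\int_y^{c_1m}xp_s(x)\dd x=w\int_y^{c_1m}I_s'(x)\psi_s(x)\Big(1+O\Big(\varepsilon(y)+\frac{x-y}m\Big)\Big)\dd x.
$$
Here $I_s'\psi_s=-\psi_s'$, and $\psi_s(x)\le\psi_s(y)e^{-c(x-y)^2/m}$. In particular, integration by parts gives $\int_y^{c_1m}(x-y)I_s'\psi_s\dd x\le C\sqrt m\,\psi_s(y)$. Chebyshev's exponential inequality bounds $\int_{c_1m}^\infty xp_s$ by $Cme^{-I_s(c_1m)}\le e^{-cm}\psi_s(y)$. Hence $Q_s(y)=w\psi_s(y)(1+O(\varepsilon(y)))$. Negative $y$ are symmetric, so by \eqref{dens}
\begin{equation}\label{kernel}
|Q_s(y)/p_s(y)-w|\le Cm\,\varepsilon(y)\qquad\text{for }|y|\le c_1m/2.
\end{equation}

It remains to correct the tails. The variable $\xi'+sZ$ is $C\sqrt m$-subgaussian, so $Q_s(y)\le C\sqrt m\,e^{-cy^2/m}$ for all $y$. Let $\tilde p$ be the density of $\mathcal N(0,K'm+s^2)$ and let $\eta=e^{-c_2m}$. If $K'$ is large and $c_2$ is small, then $Q_s\le\eta\tilde p$ for $|y|>c_1m/2$ and all $0<s\le\sqrt v$. Let $\hat\xi$ equal $\xi'$ with probability $1-\eta$, and an independent $\mathcal N(0,K'm)$ variable with probability $\eta$. Then (1) holds. For small $c$,
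$$
\E e^{c\sum|\xi_i'-\hat\xi_i|}\le(1+\eta e^{Ccm})^N\le C,
$$
which gives (2).

The variable $Y=\hat\xi+sZ$ has density $\hat p=(1-\eta)p_s+\eta\tilde p$. By Fubini's theorem $\E Yg(Y)=\E T(Y)g'(Y)$ and $\E T(Y)=\Var Y$, where
$$
T(y)=\frac1{\hat p(y)}\int_y^\infty x\hat p(x)\dd x=(1-b(y))\frac{Q_s(y)}{p_s(y)}+b(y)(K'm+s^2),\qquad b=\frac{\eta\tilde p}{\hat p}.
$$
For $|y|>c_1m/2$ we have $0\le T(y)\le1+K'm+s^2\le C|y|$. Together with \eqref{kernel} this gives, for all $y$,
$$
|T(y)-\Var Y|\le C\Big(\frac m{1+s^2}+\sqrt m+|y|+mb(y)\Big).
$$
Now $Y$ is $C\sqrt m$-subgaussian. Also $0\le b\le1$ and $\E b(Y)=\eta$, so $\E e^{c_2(mb(Y))^2/m}\le1+\eta e^{c_2m}=2$. Thus $D=T(Y)-\Var Y$ satisfies (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
We may centre the variables, at the cost of doubling $K$, and add independent copies so that $N=2^J$. By Lemma \ref{stein} and \eqref{gauss} it suffices to show $(\hat\xi_i)\approx(G_i)$, where now $G_i$ has variance $v_i=\Var\hat\xi_i$.

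Let $\mu_t$ be the law of $\sqrt{1-t}\,\hat\xi+\sqrt t\,G$, with independent $\hat\xi$ and $G$. Put $v_*=\frac12\min_iv_i\asymp m$. For $0<t<1$, $\mu_t$ is the law of
$$
Y^t=\sqrt{1-t}\,Y+\sqrt{tv_*}\,Z,
$$
where $Z$ is a standard Gaussian vector, and the $Y_i$ are as in Lemma \ref{stein}(3) with $s_i^2=t(v_i-v_*)/(1-t)\ge ctm$. We take $Z$ and the pairs $(Y_i,D_i)$ independent. All the $D_i$ are $\delta_t$-subgaussian with $\delta_t=C(\frac m{1+tm}+\sqrt m)$.

Let $M$ be given by Lemma \ref{matrix}, and let $g\in C_c^\infty(\R^N)$. We use in turn the Ornstein--Uhlenbeck equation, the Stein identity, the symmetry of the Hessian, and Gaussian integration by parts in $Z$:
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\langle\mu_t,g\rangle
&=\frac1{2(1-t)}\sum_i\E\big[v_i\partial_i^2g(Y^t)-Y^t_i\partial_ig(Y^t)\big]
=-\frac12\sum_i\E D_i\partial_i^2g(Y^t)\\
&=-\frac12\sum_{i,j}\E M_{ij}\partial_i\partial_jg(Y^t)
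=-\frac1{2\sqrt{tv_*}}\,\E\langle MZ,\nabla g(Y^t)\rangle.
\end{align*}
So the continuity equation holds with $u_t(y)=-(2\sqrt{tv_*})^{-1}\E[MZ\mid Y^t=y]$. Put $a_t=\delta_t/\sqrt{tm}$. Lemma \ref{matrix} and Jensen's inequality give
$$
\langle\mu_t,\exp(c\|u_t\|_*/a_t)\rangle\le(2N)^C.
$$
Moreover
$$
A:=\int_0^1a_t\dd t\le C\int_0^\infty\frac{\mathrm dx}{(1+x)\sqrt x}+C\int_0^1\frac{\mathrm dt}{\sqrt t}\le C.
$$
Theorem \ref{super} applies with $p=3/2$. Jensen's inequality for the probability measure $A^{-1}a_t\dd t$ then yields $\E\exp(c\|\Gamma_1-\Gamma_0\|_*/A)\le(2N)^C\le e^{Cm}$.
\end{proof}

\subsection{Laplace transforms}
Let $\varphi$ be contracted by random maps $(f_n)$ of $\cX$, and put $V=\sqrt W$. Since $\min(1,q^nW)(q^nW+C)\le C'q^nW$, the Cauchy--Schwarz inequality gives, with a new $q<1$,
\begin{equation}\label{V}
UV\le qV+C,\qquad\E\big[|\varphi(X_n^x)-\varphi(X_n^o)|\,V(X_n^x)\big]\le Cq^nV(x).
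\end{equation}
Fix $r>1$ with $r^4q<1$, and $\delta>0$ with $e^{2\delta\|\varphi\|}<r$.

\begin{lem}\label{restart}
Let $0\le l\le n$ and $\mathcal E=\sum_{l<k\le n}|\varphi(X_k^x)-\varphi(X_k^o)|$. Then
$$
\E\big[(e^{\delta\mathcal E}-1)V(X_n^x)\big]\le C(rq)^lV(x).
$$
\end{lem}

\begin{proof}
By telescoping, $e^{\delta\mathcal E}-1\le\delta\sum_{l<k\le n}r^k|\varphi(X_k^x)-\varphi(X_k^o)|$. Now use $U^{n-k}V\le CV$ and \eqref{V}.
\end{proof}

We shall use the operators $L_zg=U(e^{z\varphi}g)$, for which
$$
L_z^ng(x)=\E\big[e^{zS_{0,n}(x)}g(X_n^x)\big],
$$
as in the Nagaev--Guivarc'h method (see \cite{HH}). They will be applied to random functions $g$, so we need norms of integral type.

Write $\Delta g(y,y')=|g(y)-g(y')|$. For a finite measure $\fm$ on $\cX$, let $\fm^{(n)}$ be the distribution of $(X_n^y,X_n^o)$ when $y$ is distributed according to $\fm$. Let $\mathcal T\fm$ be the first marginal of the measure $\Delta\varphi\cdot\sum_{n\ge0}r^n\fm^{(n)}$. By \eqref{V}, $\langle\mathcal T\fm,V\rangle\le C_1\langle\fm,V\rangle$ for some $C_1$. For $x\in\cX$ define
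$$
\fm_x=\sum_{k\ge0}(2C_1)^{-k}\mathcal T^k\Big(\frac{\delta_x}{V(x)}+\sum_{n\ge0}r^{-n}P^n\delta_o\Big).
$$
Then $\langle\fm_x,V\rangle\le C$ uniformly in $x$, and $\mathcal T\fm_x\le2C_1\fm_x$. For bounded measurable $g$ put
$$
[g]_x=\sum_{n\ge0}r^n\langle\fm_x^{(n)},\Delta g\rangle,\qquad\|g\|_x=|g(o)|+[g]_x,
$$
and, if $g$ is real,
$$
\Psi_x(g)=\sum_{n\ge0}r^{4n}\langle\fm_x^{(n)},e^{\delta\Delta g}-1\rangle.
$$

\begin{lem}\label{spectral}
There are $\rho>0$, $\theta<1$, functions $\lambda(z)$ and $h_z(x)$ analytic in $|z|\le\rho$, and linear functionals $\ell_z$, such that for all $x\in\cX$, $n\ge0$ and $|z|\le\rho$
\begin{equation}\label{gap}
|L_z^ng(x)-\lambda(z)^nh_z(x)\ell_z(g)|\le C\theta^nV(x)\|g\|_x
\end{equation}
whenever $\|g\|_x+\|g\|_o<\infty$. Moreover $\lambda(0)=\ell_0(1)=h_z(o)=1$, $\inf|\lambda|>\theta$, $|h_z(x)-1|\le C|z|V(x)$ and $|\ell_z(g)|\le C\|g\|_o$.
\end{lem}

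\begin{proof}
The term $n=0$ of $[g]_x$ is $\langle\fm_x,|g-g(o)|\rangle$. Hence
$$
|g(x)-g(o)|\le V(x)[g]_x,\qquad|Ug(o)-g(o)|\le r[g]_x.
$$
Shifting the index $n$ gives $[Ug]_x\le r^{-1}[g]_x$. Next,
$$
[\varphi g]_x\le\|\varphi\|[g]_x+\langle\mathcal T\fm_x,|g|\rangle\le C\|g\|_x.
$$
Pass to the Banach space obtained by completion in $\|\cdot\|_x$. On it $\|U^n-\Pi_0\|\le Cr^{-n}$, where $\Pi_0$ is a projection onto the constants. The family $L_z$ is analytic, with $\|L_z-U\|\le C|z|$ for $|z|\le1$. These constants do not depend on $x$.

Analytic perturbation of a simple isolated eigenvalue gives, for $|z|\le\rho$,
$$
\|L_z^n-\lambda(z)^n\Pi_z\|\le C\theta^n,\qquad\|\Pi_z-\Pi_0\|\le C|z|,\qquad\inf|\lambda|>\theta,
$$
with analytic rank one projections $\Pi_z$. The constants come from bounds on the resolvent of $U$ on two fixed circles, so they too are independent of $x$. The eigenvalue $\lambda(z)=\lim_nL_z^{n+1}1(o)/L_z^n1(o)$ and the number $\ell_z(g):=\Pi_zg(o)=\lim_n\lambda(z)^{-n}L_z^ng(o)$ do not depend on $x$ either. Put $h_z(x)=\Pi_z1(x)/\Pi_z1(o)$. Evaluation at $x$ has norm at most $V(x)$, and all the assertions follow.
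\end{proof}

\begin{lem}\label{terminal}
Uniformly in $x$, for bounded real $g$ and $|z|\le\delta/2$,
$$
\E\Psi_x((\varphi+g)\circ f_1)\le r^{-3}\Psi_x(g)+C,\qquad\|e^{z(g-g(o))}\|_x\le C(1+\Psi_x(g)).
$$
In particular $\E\Psi_x(S_{a,b})\le C$ for all $a\le b$.
\end{lem}

\begin{proof}
We have $e^{\delta\Delta(\varphi+g)}-1\le r(e^{\delta\Delta g}-1)+C\Delta\varphi$, and $\sum r^{4n}\langle\fm_x^{(n)},\Delta\varphi\rangle\le C$ by \eqref{V}. Shifting the index gives the first inequality. The last assertion follows by iteration, since $S_{k-1,b}=(\varphi+S_{k,b})\circ f_k$ and $f_k$ is independent of $S_{k,b}$.

For the second inequality assume $g(o)=0$. Then
$$
\Delta e^{zg}(y,y')\le e^{\delta|g(y')|/2}\big(e^{\delta\Delta g(y,y')/2}-1\big).
$$
Since $P^n\delta_o\le r^n\fm_x$, the square of the first factor has $\fm_x^{(n)}$-integral at most $C(1+r^n\Psi_x(g))$. The square of the second has integral at most $r^{-4n}\Psi_x(g)$. By the Cauchy--Schwarz inequality, $[e^{zg}]_x\le C\sum_nr^{-n/2}(1+\Psi_x(g))$.
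\end{proof}

\section{The proof of the strong invariance principle}

For bounded functionals of geometrically ergodic Harris chains, the rate $O(\log n)$ was obtained by F.~Merlev\`ede and E.~Rio \cite{MR} by means of regeneration. That tool is not available here. For an admissible system the law of $X_n^x$ is finitely supported, while $\mu_*$ has no atoms.

We follow instead I.~Berkes, W.~Liu and W.~B.~Wu \cite{BLW}, who condition on separating blocks and then regroup the boundary terms. With blocks of length $m\asymp\log n$, this method gives the error $(\log n)^2$ (see \cite{CDKM,CDM}), because Theorem \ref{sakh} is applied to summands of size $m$. We use Proposition \ref{indep} in its place. This requires conditional Laplace transforms without zeros, which we secure by extending the separating blocks up to suitable stopping times.

For a chain $X_n=f_n(X_{n-1})$, with $X_0$ independent of $(f_n)_{n\ge1}$, and a standard Brownian motion $B$, write
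$$
S_n=\sum_{j=1}^n\varphi(X_j),\qquad\Delta_n=\max_{k\le n}|S_k-k\bar\varphi-\sigma B_k|.
$$

\begin{thr}[Strong invariance principle]\label{main}
Let an interval system be exponentially recurrent; in particular it may be any admissible system. Let $\varphi$ have finite $p$-variation for some $p<\infty$, and put $\bar\varphi=\langle\mu_*,\varphi\rangle$. Let $X_0$ be an arbitrary point of $(0,1)$, or have law $\mu_*$. Then $\sigma^2=\lim\Var(S_n)/n$ exists and does not depend on this choice. The chain can be defined on one probability space with a Brownian motion $B$ so that, for some $C$,
$$
\P\big(\Delta_n\ge C(\log n+t)\big)\le e^{-t}\qquad\text{for all }n\ge2,\ t\ge0.
$$
In particular $\Delta_n=O(\log n)$ almost surely.
\end{thr}

\begin{thr}\label{general}
Let $\varphi$ be contracted by random maps $(f_n)$ of $\cX$. There are $\bar\varphi\in\R$ and $\sigma\ge0$ with the following property. Whenever $\E W(X_0)<\infty$, the chain can be coupled with a Brownian motion so that, for some $c,C>0$,
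$$
\E e^{c\Delta_n}\le n^C\qquad\text{for all }n\ge2.
$$
For a stationary chain $(X_n)_{n\in\mathbb Z}$ the same holds for the reversed sums $\sum_{0\le j<n}\varphi(X_{-j})$.
\end{thr}

\begin{proof}[Proof of Theorem \ref{general}]
Put $\bar\varphi=(\log\lambda)'(0)$ and $\sigma^2=(\log\lambda)''(0)$. By \eqref{gap} and Cauchy's estimates, $\E S_{0,n}(o)=n\bar\varphi+O(1)$ and $\Var S_{0,n}(o)=n\sigma^2+O(1)$. So $\bar\varphi$ is real and $\sigma^2\ge0$. We may assume $\bar\varphi=0$.

We first prove that for $X_0=o$ and each $n\ge2$ there is a coupling, depending on $n$, with
\begin{equation}\label{finite}
\E e^{c\Delta_n}\le n^C.
\end{equation}

{\bf The degenerate case.} If $\sigma=0$, then $\E S_k^2\le C$, so $|\E e^{itS_k}-1|\le C|t|$ for real $t$. By \eqref{gap}, for small $t$ we have $|\lambda(it)^k-1|\le\frac12$ for all large $k$. This forces $\lambda(it)=1$. Hence $\lambda\equiv1$ and $\E e^{\pm\rho S_k}\le C$, which implies \eqref{finite}.

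From now on $\sigma>0$. Take $N=n$, and let $m$ be the least sufficiently large integer with $N\le e^{\kappa m}$. Thus $m\le C\log n$. Put $t_i=5mi$, and call $(t_i,t_{i+1}]$ the $i$-th period.

{\bf Restarting the chain.} For $1\le i\le N$ put
$$
H_i=S_{t_i,t_i+m}\big(f_{t_i-m,t_i}(o)\big),\qquad\zeta_i=S_{t_i+m,t_{i+1}}\big(f_{t_i,t_i+m}(o)\big).
$$
We claim that
\begin{equation}\label{step1}
(S_{t_{i+1}}-S_{t_i})_{i\le N}\approx(H_i+\zeta_i)_{i\le N}.
\end{equation}
Let $s_i=t_i$ for all $i$, or $s_i=t_i-m$ for all $i$, and put
$$
\mathcal E_i=\sum_{s_i+m<k\le s_{i+1}}|\varphi(X_k)-\varphi(f_{s_i,k}(o))|.
$$
With $\beta=(rq)^{m/2}$, Lemma \ref{restart} and \eqref{V} give, for large $m$,
$$
\E\big[e^{\delta\mathcal E_i}(1+\beta V(X_{s_{i+1}}))\,\big|\,f_1,\dots,f_{s_i}\big]\le(1+C\beta)(1+\beta V(X_{s_i})).
$$
Hence $\E e^{\delta\sum\mathcal E_i}\le C(1+C\beta)^N\le C$. The $\|\cdot\|_*$-distance between the two vectors in \eqref{step1} is at most the total of $\sum\mathcal E_i$ over both choices of $(s_i)$. This proves the claim.

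{\bf Heads and tails.} Consider one period, with maps $f_1,\dots,f_{5m}$. Put
$$
y_k=f_{0,k}(o),\qquad g_k=S_{k,5m},\qquad\zeta=S_{m,5m}(y_m).
$$
Fix a large constant $A$. Let $\tau$ be the least $k\in[m,2m]$ with $V(y_k)\le A$, and let $\tau'$ be the greatest $k\in[3m,4m]$ with $\Psi_o(g_k)\le A$. Call $(f_k)_{k\le\tau}$ the \emph{head} and $(f_k)_{k>\tau'}$ the \emph{tail} of the period. If the required $k$ does not exist, we put $\tau=2m$, respectively $\tau'=3m$, and call the head, respectively the tail, bad.

Both $V(y_k)$, for increasing $k$, and $\Psi_o(g_k)$, for decreasing $k$, have bounded expectations and satisfy a geometric drift inequality, by \eqref{V} and Lemma \ref{terminal}. While such a process stays above $A$, its conditional expectation decreases by a fixed factor at each step. So a head or a tail is bad with probability at most $e^{-cm}$.

The head and the tail are independent. Since $\tau$ and $\tau'$ are forward and backward stopping times, the $\tau'-\tau\in[m,3m]$ remaining maps are, given the head and the tail, independent with their original law.

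Call a pair (head, tail) \emph{good} if neither is bad and $\Psi_{y_\tau}(g_{\tau'})\le\theta^{-m/2}$, with $\theta$ from \eqref{gap}. For each fixed $y$,
$$
\E\Psi_y(g_{\tau'})\le\sum_{k=3m}^{4m}\E\Psi_y(g_k)\le Cm.
$$
Hence a pair is good with probability at least $1-e^{-cm}$.

Put $F_z=e^{z(g_{\tau'}-g_{\tau'}(o))}$. Then
$$
\E[e^{z\zeta}\mid\text{head, tail}]=e^{z(S_{m,\tau}(y_m)+g_{\tau'}(o))}\,L_z^{\tau'-\tau}F_z(y_\tau).
$$
Suppose the pair is good. The function $\ell_z(F_z)$ is a uniform limit of the analytic functions $\lambda(z)^{-k}L_z^kF_z(o)$. It equals $1$ at $0$, and by Lemma \ref{terminal} it is bounded by $C(1+A)$ on a fixed disc. So on a smaller disc $|z|\le\rho_1$, independent of $m$, both $\ell_z(F_z)$ and $h_z(y_\tau)$ lie within $\frac12$ of $1$. The error in \eqref{gap} is at most $C\theta^{m/2}$, while $|\lambda(z)|^{\tau'-\tau}\ge e^{-Cm|z|}$. After decreasing $\rho_1$ we obtain
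\begin{equation}\label{additive}
\log\E[e^{z\zeta}\mid\text{head, tail}]=\mathsf a(z)+\mathsf b(z)+O(e^{-cm})\qquad\text{for }|z|\le\rho_1,
\end{equation}
where
\begin{align*}
\mathsf a(z)&=zS_{m,\tau}(y_m)-\tau\log\lambda(z)+\log h_z(y_\tau),\\
\mathsf b(z)&=zg_{\tau'}(o)+\tau'\log\lambda(z)+\log\ell_z(F_z).
\end{align*}
The function $\mathsf a$ depends only on the head, $\mathsf b$ depends only on the tail, and both are $O(m)$. By Cauchy's estimates the conditional variance of $\zeta$ is $(\tau'-\tau)\sigma^2+O(1)$. So for a good pair the conditional law of $\zeta$ belongs to $\cA(K,m)$, with a constant $K$.

{\bf Shifting the tails.} Let $\mathcal G$ be generated by the heads and tails of the periods $0,\dots,N$. The $H_i$ are $\mathcal G$-measurable. Given $\mathcal G$, the $\zeta_i$ are independent, and $\zeta_i$ has the conditional law of $\zeta$ given (head $i$, tail $i$). Let the $\tilde\zeta_i$ be independent given $\mathcal G$, with the conditional law of $\zeta$ given (head $i$, tail $i-1$). The variable $H_i$ is a function of the latter pair. Therefore the variables
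$$
\xi_i=H_i+\tilde\zeta_i
$$
are, unconditionally, independent and identically distributed. We claim that
\begin{equation}\label{step2}
(H_i+\zeta_i)_{i\le N}\approx(\xi_i)_{i\le N}.
\end{equation}

Call $i$ good if both pairs attached to it are good, and let $R$ be the number of the other indices. Given $\mathcal G$, apply Proposition \ref{indep} to $(\zeta_i)$ and to $(\tilde\zeta_i)$, restricted to the good indices. The other indices contribute at most $CmR$.

For a good $i$, by \eqref{additive}, the conditional means of $\zeta_i$ and $\tilde\zeta_i$ differ by $\mathsf b_i'(0)-\mathsf b_{i-1}'(0)+O(e^{-cm})$. Their conditional variances differ by $\mathsf b_i''(0)-\mathsf b_{i-1}''(0)+O(e^{-cm})$. These differences telescope along each of the at most $R+1$ runs of good indices. So \eqref{gauss} applies with $d=Cm(1+R)$, and we obtain a conditional coupling with
$$
\E\big[e^{c\|\zeta-\tilde\zeta\|_*}\mid\mathcal G\big]\le e^{Cm(1+R)}.
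$$
By Jensen's inequality, $c$ and $C$ may both be multiplied by any $\varepsilon\in(0,1)$. The events that $i$ is not good have probability at most $e^{-cm}$, and they are independent along even $i$ and along odd $i$. Hence $\E e^{\varepsilon CmR}\le(1+e^{(2\varepsilon C-c)m})^N\le C$ for small $\varepsilon$, and \eqref{step2} follows.

{\bf The law of $\xi_i$.} We show that on a disc about $0$ which does not depend on $m$,
\begin{equation}\label{trace}
\E e^{z\xi_i}=\lambda(z)^{5m}(1+O(e^{-cm})).
\end{equation}
Factors $e^{Cm|z|}$ will be absorbed in the errors $e^{-cm}$ by shrinking the disc.

Let $\mathsf u=(f_{m+1},\dots,f_{2m})$ and $\mathsf w=(f_{2m+1},\dots,f_{3m})$. Put $g=S_{m,2m}$, $y=f_{2m,3m}(o)$ and $H=S_{2m,3m}(f_{m,2m}(o))$. Think of $\mathsf u$ as the last $m$ maps of tail $i-1$, and of $\mathsf w$ as the first $m$ maps of head $i$. By the definition of $\xi_i$,
$$
\E e^{z\xi_i}=\E\big[e^{zH}L_z^{3m}(e^{zg})(y)\big].
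$$
Since $y$ and $g$ are independent, Lemma \ref{terminal} gives $\E[V(y)(\|e^{zg}\|_y+\|e^{zg}\|_o)]\le Ce^{Cm|z|}$. So by \eqref{gap}
$$
\E e^{z\xi_i}=\lambda(z)^{3m}\Phi(z)+O(e^{-cm}),\qquad\text{where }\Phi(z)=\E\big[e^{zH}h_z(y)\ell_z(e^{zg})\big].
$$
To identify $\Phi$, consider $\tilde S=S_{0,2m}(o)+H+S_{3m,4m}(y)$. By \eqref{V}, $\E|\tilde S-S_{0,4m}(o)|\le Cq^m$, so
$$
\E e^{z\tilde S}=\lambda(z)^{4m}\ell_z(1)+O(e^{-cm}).
$$
On the other hand, conditioning on $\mathsf u,\mathsf w$ and using \eqref{gap} twice,
$$
\E e^{z\tilde S}=\E\big[e^{zH}\,L_z^m(e^{zg})(o)\,L_z^m1(y)\big]=\lambda(z)^{2m}\ell_z(1)\Phi(z)+O(e^{-cm}).
$$
Thus $\Phi=\lambda^{2m}+O(e^{-cm})$, which gives \eqref{trace}.

It follows that $\xi_i\in\cA(K,m)$, $\E\xi_i=O(e^{-cm})$ and $\Var\xi_i=5m\sigma^2+O(e^{-cm})$. By \eqref{step1}, \eqref{step2}, Proposition \ref{indep} and \eqref{gauss},
$$
(S_{t_{i+1}}-S_{t_i})_{i\le N}\approx\big(\sigma(B_{t_{i+1}}-B_{t_i})\big)_{i\le N}.
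$$
By gluing, this coupling extends to the maps and the whole Brownian path. Within one period, including period $0$, the sum $S_k$ varies by at most $5m\|\varphi\|$. The largest oscillation of $B$ over the $N+1$ periods has exponential moment at most $(N+1)e^{Cm}$. This proves \eqref{finite}.

{\bf One coupling for all $n$.} Put $n_0=0$ and $n_j=2^{2^j}$ for $j\ge1$. Independently for each $j$, use \eqref{finite} to couple the maps with indices in $(n_{j-1},n_j]$ with the increments of $B$ on this interval, for the chain restarted from $o$ at time $n_{j-1}$. Denote the error of this coupling by $d_j$, and put
$$
\mathcal E_j'=\sum_{n_{j-1}<k\le n_j}|\varphi(X_k)-\varphi(f_{n_{j-1},k}(o))|.
$$
Then $\Delta_{n_J}\le\sum_{j\le J}(d_j+\mathcal E_j')$ and $\E e^{c\sum d_j}\le\prod_jn_j^C\le n_J^{2C}$. Iterating Lemma \ref{restart} with $l=0$ gives $\E e^{\delta\sum\mathcal E_j'}\le C^J\E V(X_0)$. For each $n\ge2$ there is $J$ with $n\le n_J\le n^2$, and the first assertion follows.

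For a stationary chain, $\E W(X_0)<\infty$ by the argument in Theorem \ref{inv}. Repeat the last step on the intervals $(-n_j,-n_{j-1}]$, restarting at $-n_j$. Reversing time within an interval preserves the law of the Brownian increments and at most doubles $d_j$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{adm} and Theorem \ref{inv}, Theorem \ref{general} applies. It gives $\E\Delta_n^2=O((\log n)^2)$. Hence $\Var(S_n)/n\to\sigma^2$, and $\bar\varphi=\lim\E S_n/n=\langle\mu_*,\varphi\rangle$. Markov's inequality and the Borel--Cantelli lemma complete the proof.
\end{proof}

Theorem \ref{main} contains the central limit theorem of \cite{CS}. It also yields the functional central limit theorem and Strassen's law of the iterated logarithm from every starting point in $(0,1)$. We now show that neither its rate nor its hypothesis on the system can be improved. The argument is of Erd\H{o}s--R\'enyi type \cite{ER}.

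\begin{thr}\label{sharp}
{\rm(i)} If $\sigma>0$ in Theorem \ref{main}, then $\liminf\Delta_n/\log n>0$ almost surely, for every coupling.

{\rm(ii)} Suppose that for an interval system there are $x,b\in(0,1)$, $\sigma\ge0$ and a Brownian motion $B$ with $\sum_{k\le n}X_k^x=bn+\sigma B_n+O(\log n)$ almost surely. Then the system is exponentially recurrent.
\end{thr}

\begin{proof}
(i) Let $l=\lceil\varepsilon\log n\rceil$. For large $n$, each of the $\lfloor n/l\rfloor$ disjoint increments of $B$ of length $l$ exceeds $\sqrt\varepsilon\log n$ with probability at least $n^{-2/3}$. So almost surely, for all large $n$, one of them does. Then $2\Delta_n\ge\sigma\sqrt\varepsilon\log n-2\|\varphi\|l$, and it suffices to take $\varepsilon$ small.

(ii) Put $a=\frac12\min(b,1-b)$. By a run we mean a stretch of consecutive times at which the chain stays below $a$, or stays above $1-a$. Along a run of length $k$ the centred sum changes by at least $ak$. Almost surely, for large $n$, the increments of $B$ of length $k=\lceil L\log n\rceil$ between integer times in $[0,n]$ are at most $3\sqrt{k\log n}$ in modulus. Hence there is a constant $L$ such that, with positive probability, for all large $n$ no run of length $\lceil L\log n\rceil$ occurs up to time $n$.

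Fix $y\in(0,1)$. By Lemma \ref{access} choose $j$ with $p:=\P(X_j^{1-a}<y)>0$, and let $p_k=\P(X_1^y,\dots,X_k^y<a)$. In any $k$ steps the chain either makes a run above $1-a$ or visits $(0,1-a]$. After such a visit, by monotonicity, it makes a run of length $k$ within $j+k$ steps with probability at least $pp_k$. So the probability of no run of length $k$ up to time $n$ is at most
$$
\exp\big(-pp_k\lfloor n/(2k+j)\rfloor\big).
$$
For $n=\lfloor e^{k/L}\rfloor$ this probability stays bounded away from $0$ as $k\to\infty$. Therefore $p_k=O(ke^{-k/L})$, where $L$ does not depend on $y$. The endpoint $1$ is symmetric.
\end{proof}

We end with the conjecture from \cite{CDKM}.

\begin{cor}
The Birkhoff sums of a centred observable satisfy the almost sure invariance principle with error $O(\log n)$ in each of the following cases:
\begin{itemize}
\item[(i)] for the doubling map with Lebesgue measure and an observable of finite $p$-variation;
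\item[(ii)] for a nonuniformly expanding map in the sense of \cite[Section~2.1]{CDKM} whose return times have exponential tails, and a H\"older observable.
\end{itemize}
\end{cor}

\begin{proof}
(i) Let $f_n(x)$ be $x/2$ or $(x+1)/2$ with equal probabilities. Then $f_{0,n}([0,1])$ is a uniformly chosen dyadic interval of length $2^{-n}$. As in Theorem \ref{inv}, the observable is contracted, with $W=1$. The reversed stationary chain is the orbit of a uniformly distributed point under the doubling map, so Theorem \ref{general} applies.

(ii) By \cite[Section~2.2]{CDKM}, the process has the law of $(\psi(g_n,g_{n+1},\dots))_{n\ge0}$. Here $(g_n)$ is the stationary chain on a tower $\{(w,l):0\le l<h(w)\}$, which climbs one level at a time and moves from the top to $(w',0)$ with an independent letter $w'$. The height $h(w')$ has an exponential moment. The function $\psi$ is bounded, and it varies by at most $C\theta^k$, $\theta<1$, among trajectories with a common initial segment which visits level $0$ at least $k$ times.

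Assume first that the heights have greatest common divisor $1$. Let $\cX$ be the space of trajectories. Let $f_n$ prefix the preceding state to a trajectory, using an independent letter when the initial level is $0$. The reversed stationary chain is then $(g_n,g_{n+1},\dots)_{n\ge0}$. If $l(x)$ is the initial level of $x$, then $W=e^{\varepsilon l}$ satisfies the drift inequality for small $\varepsilon$.

Until $l(X_n^x)$ and $l(X_n^o)$ vanish simultaneously, they use different letters, so they evolve as independent aperiodic renewal chains. By the exponential coupling estimate for such chains \cite{Li}, they fail to vanish simultaneously by time $n/2$ with probability at most $Cq^nW(x)$, for some $q<1$. After they do, the same states are prefixed to both trajectories. These include at least $cn$ visits to level $0$ by time $n$, outside an event of probability $Ce^{-cn}$. So $\psi$ is contracted, and Theorem \ref{general} applies.

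If the greatest common divisor is $d>1$, discard fewer than $d$ initial terms so that the level is divisible by $d$. Then apply the same argument to blocks of $d$ steps, with the heights $h/d$ and the sum of $\psi$ over a block as the observable.
\end{proof}

\end{document}
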